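\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
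\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\diver}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Remarkno}{Remark}

\title[Concentrated polymers without Lipschitz truncation]{A viscosity model for concentrated polymers:\\ existence without Lipschitz truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bul\'i\v{c}ek, Gwiazda, S\"uli and \'Swierczewska-Gwiazda proved that a generalized Navier--Stokes system, coupled to equations for the growth and fragmentation of polymer chains, has global weak solutions for large data and every exponent $p>2d/(d+2)$. We give a simpler proof of their theorem. The parabolic Lipschitz truncation is replaced by a short duality argument with the forward and backward heat operators. The approximation has one parameter and needs no fixed point. The fragmentation term is estimated by Hardy's inequality, which also removes the structural conditions on the fragmentation rate.
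\end{abstract}

\maketitle

\section{A viscosity model for polymers -- statement of the problem}

In a concentrated polymer solution the viscosity depends on the lengths of the chains. These lengths change with the flow, because chains grow by absorbing monomers and break at a rate that depends on the shear. Bul\'i\v{c}ek, Gwiazda, S\"uli \& \'Swierczewska-Gwiazda \cite{BGSS} proposed a model of this interaction and constructed weak solutions for viscous stresses with growth exponent $p>2d/(d+2)$. The aim of the present paper is to reach the same conclusion with fewer and more classical tools.

The main obstacle is that, for small $p$, the velocity is not an admissible test function in the momentum equation, so that monotonicity does not directly identify the limit of the stresses. Diening, R\r{u}\v{z}i\v{c}ka \& Wolf \cite{DRW} overcame it by a parabolic Lipschitz truncation, following Kinnunen \& Lewis \cite{KL}. The proof in \cite{BGSS} quotes a version of that technique from \cite{BGMS}. Breit, Diening \& Schwarzacher \cite{BDS} simplified the existence theory for the fluid by making the truncation solenoidal. These constructions require maximal functions, Whitney coverings by rescaled cylinders, a parabolic Poincar\'e inequality and a choice of good truncation levels. More recently, Schiffer \& Xylander \cite{SX} gave a variational proof for the fluid equations, in which Lipschitz truncation still enters indirectly. Here no test function is truncated, and the substitute is proved in full in Section~\ref{S:frame}.

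\subsection{The viscosity and the polymerization terms}
Let $r_0\ge0$ be the minimal chain length and $\R_0:=(r_0,\infty)$. The unknowns are the velocity $\bv(t,x)$, the pressure $q(t,x)$, the monomer concentration $\phi(t,x)$ and the density $\psi(t,x,r)$ of chains of length $r\in\R_0$. The operators $\nabla$, $\diver$ and $\Delta$ act on $x$, and $\bD\bv$ is the symmetric part of $\nabla\bv$. The viscous stress is
\[
\bS(\tilde\psi,\bD\bv)=\nu(\tilde\psi,|\bD\bv|)\,\bD\bv,\qquad \tilde\psi:=\int_{\R_0}\gamma\psi\dd r .
\]
Chains grow at the rate $\tau(r)\phi$ and break at the rate $\beta=\beta(r,\bv,\bD\bv)$. The exchange of material is described by the linear operators
\[
\cF g(r):=2\int_r^\infty\kappa(r,\tilde r)g(\tilde r)\dd\tilde r,\qquad
a[g]:=\int_{\R_0}(r\tau)'g\dd r,\qquad
b[g]:=2\int_0^{r_0}r\int_{\R_0}\kappa(r,\tilde r)g(\tilde r)\dd\tilde r\dd r ,
\]
where $\kappa$ is the distribution of the lengths of the fragments.

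\subsection{The complete model}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with outer normal $\bn$, and put $Q:=(0,T)\times\Omega$ and $\cO:=\Omega\times\R_0$. The system reads
\begin{align*}
\partial_t\bv+\diver(\bv\otimes\bv)-\diver\bS(\tilde\psi,\bD\bv)+\nabla q&=\bff,\qquad\diver\bv=0,\\
\partial_t\psi+\bv\cdot\nabla\psi+\tau\phi\,\partial_r\psi-A(r)\Delta\psi&=\cF(\beta\psi)-\beta\psi,\\
\partial_t\phi+\bv\cdot\nabla\phi-A_0\Delta\phi&=b[\beta\psi]-a[\psi]\phi .
\end{align*}
The initial data are $\bv_0,\psi_0,\phi_0$, and on $\partial\Omega$ one imposes
\[
\bv\cdot\bn=0,\qquad(\bS\bn)_{\rm tan}=-\alpha^*\bv,\qquad\nabla\psi\cdot\bn=\nabla\phi\cdot\bn=0 .
\]
Here $A_0>0$ and $\alpha^*\ge0$ are constants.

\subsection{Assumptions on the parameters}
We keep the numbering of \cite{BGSS} and list only what is needed. Each condition follows from the one with the same label there. Throughout, $K>0$ is a constant.
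\begin{itemize}
\item[(A1)] $A:\R_0\to(0,\infty)$ is continuous and nonincreasing.
\item[(A2)] $\tau$ is Lipschitz, $\tau(r_0)=0$, $0\le\tau\le K$, $|\tau'|\le K$ and $K^{-1}r_0\le(r\tau)'\le K$.
\item[(A3)] $\beta:\R_0\times\R^d\times\R^{d\times d}\to[0,K]$ is continuous.
\item[(A4)] $\kappa(r,\tilde r)=1/\tilde r$ if $\tilde r>r_0$ and $0<r<\tilde r$, and $\kappa=0$ otherwise.
\item[(A5)] $\gamma$ is continuous and $0\le\gamma(r)\le K(1+r)^\theta$ for some $\theta>0$.
\item[(A6)] $\bS$ is continuous on $[0,\infty)\times\R^{d\times d}$. There is a $p>\frac{2d}{d+2}$ such that, for all $y\ge0$ and $\bD\ne\bE$,
\[
|\bS(y,\bD)|\le K(1+|\bD|)^{p-1},\quad \bS(y,\bD)\cdot\bD\ge K^{-1}|\bD|^p-K,\quad(\bS(y,\bD)-\bS(y,\bE))\cdot(\bD-\bE)>0 .
\]
\end{itemize}
In particular, $\beta$ need not be smooth or increasing in $r$, and nothing is assumed about $\partial_r\beta/\beta$. By (A4) we have $b[g]=\int_{\R_0}r_0^2r^{-1}g\dd r$. Hence
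\begin{equation}\label{ab}
0\le b[\beta\psi]\le Kr_0\int_{\R_0}\psi\dd r\le K^2a[\psi]\qquad\text{whenever $\psi\ge0$ and $0\le\beta\le K$.}
\end{equation}

\subsection{The main result}
We write $(f,g)$ for the integral of $f\cdot g$ over $\Omega$, and indicate any other domain of integration by a subscript. For $1<k<\infty$, let $W^{1,k}_{\bn}$ be the space of fields in $W^{1,k}(\Omega)^d$ with zero normal trace, $W^{1,k}_{\bn,\diver}$ its solenoidal subspace, and $W^{-1,k'}_{\bn}:=(W^{1,k}_{\bn})^*$. The space $L^2_{\bn,\diver}$ is the $L^2$ closure of the solenoidal fields in $\cD(\Omega)^d$. With $\rho(r):=1+r$ we set $L^k_\alpha:=L^k(\cO;\rho^\alpha\dd x\dd r)$. The test functions for $\psi$ belong to
\[
X_s:=\{\varphi\in W^{1,2}(\cO)\cap W^{1,s}(\cO):\ \sqrt A\,\nabla\varphi\in L^2(\cO)^d\}.
\]

\begin{Theorem}\label{T:main}
Assume (A1)--(A6), let $\Omega$ be of class $\mathcal C^{1,1}$ and $0<T<\infty$. Let $\theta^*>\theta$, $\theta^*\ge1$, and
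\[
\bv_0\in L^2_{\bn,\diver},\qquad\bff\in L^{p'}(0,T;W^{-1,p'}_{\bn}),\qquad0\le\psi_0\in L^1_{\theta^*}\cap L^2_3,\qquad0\le\phi_0\in L^\infty(\Omega).
\]
Then there are an exponent $s\in(2,\infty)$ and functions $q\in L^{s'}(Q)$, $\bv$, $\psi\ge0$ and $\phi\ge0$ with
\begin{align*}
&\bv\in\mathcal C_{\rm weak}([0,T];L^2_{\bn,\diver})\cap L^p(0,T;W^{1,p}_{\bn,\diver}),&&\partial_t\bv\in L^{s'}(0,T;W^{-1,s'}_{\bn}),\\
&\psi\in L^\infty(0,T;L^1_{\theta^*}\cap L^2_3)\cap L^2(0,T;L^2_{loc}(\R_0;W^{1,2}(\Omega))),&&\partial_t\psi\in L^2(0,T;X_s^*),\\
&\phi\in L^\infty(Q)\cap L^2(0,T;W^{1,2}(\Omega)),&&\partial_t\phi\in L^2(0,T;W^{1,2}(\Omega)^*),
\end{align*}
and $\sqrt A\,\nabla\psi\in L^2(Q\times\R_0)^d$, which solve the problem in the following sense. For almost all $t\in(0,T)$ and all $\bw\in W^{1,s}_{\bn}$, $\varphi\in X_s$, $z\in W^{1,2}(\Omega)$,
\begin{align}
\langle\partial_t\bv,\bw\rangle&=(\bv\otimes\bv-\bS(\tilde\psi,\bD\bv),\nabla\bw)-\alpha^*(\bv,\bw)_{\partial\Omega}+\langle\bff,\bw\rangle+(q,\diver\bw),\label{W:v}\\
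\langle\partial_t\psi,\varphi\rangle&=(\bv\psi-A\nabla\psi,\nabla\varphi)_\cO+(\phi\psi,\partial_r(\tau\varphi))_\cO+(\cF(\beta\psi)-\beta\psi,\varphi)_\cO,\label{W:psi}\\
\langle\partial_t\phi,z\rangle&=(\bv\phi-A_0\nabla\phi,\nabla z)+(b[\beta\psi]-a[\psi]\phi,z).\label{W:phi}
\end{align}
Moreover,
\begin{equation}\label{W:ic}
\lim_{t\to0_+}\big(\|\bv(t)-\bv_0\|_2+\|\psi(t)-\psi_0\|_2+\|\phi(t)-\phi_0\|_2\big)=0 .
\end{equation}
\end{Theorem}

This contains \cite[Theorem 1.1]{BGSS}, with $q^*=s'$, up to the following points of reading.
\begin{itemize}
\item Two misprints are corrected. The union in the hypothesis on $\psi_0$ is an intersection, as in \cite[Section 4.4]{BGSS}, and the diffusion term in \eqref{W:psi} contains $\nabla\varphi$ rather than $\nabla\phi$.
\item In \cite{BGSS} the spaces of tangential fields are introduced as closures of smooth fields. We understand them through the normal trace, as the recovery of the pressure from a Neumann problem requires.
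\item The test space in \cite{BGSS} is $W^{1,2}(\cO)\cap W^{1,s}(\cO)$, which tacitly treats $A$ as bounded. In that case it equals $X_s$. The weight in $X_s$ lets us also admit an $A$ that blows up at $r_0$.
\end{itemize}

The new step in the proof is Lemma~\ref{L:dual}, which we have not seen elsewhere. From \cite{BGSS} we retain the maximum principle for $\phi$, the choice of weighted norms for $\psi$, the compactness of averages in $r$ and the argument for \eqref{W:ic}. All of these are proved below.

\section{Analytical framework}\label{S:frame}

We use the Sobolev embeddings, Korn's inequality $\|\bw\|_{1,p}\le C(\|\bD\bw\|_p+\|\bw\|_2)$, Riesz--Thorin interpolation and the following four classical results.
\begin{itemize}
\item[(T1)] \emph{Monotone operators} \cite[Chapter 2, \S1]{Lions}. Let $V$ be a separable reflexive space, densely embedded in a Hilbert space $H$ and normed by $[\,\cdot\,]+\|\cdot\|_H$, where $[\,\cdot\,]$ is a seminorm. Let $\cA:V\to V^*$ be continuous and monotone, with $\|\cA u\|\le C(1+\|u\|_V^{k-1})$ and $\langle\cA u,u\rangle\ge c[u]^k$ for some $k\ge2$, $c>0$. On a compact interval $I$, for every $g\in L^{k'}(I;V^*)$ and every initial value in $H$, the equation $\partial_tu+\cA u=g$ has a solution $u\in L^k(I;V)\cap\mathcal C(I;H)$. If $\cA$ is linear and $k=2$, it suffices that $\cA+C\,\mathrm{Id}$ satisfies the hypotheses for some $C$.
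\item[(T2)] \emph{The Aubin--Lions lemma} \cite[Corollary 4]{Simon}. Let $Z_0\subset Z_1\subset Z_2$ be Banach spaces, the first embedding being compact, and $1\le k<\infty$. A bounded sequence in $L^k(0,T;Z_0)$ with time derivatives bounded in $L^1(0,T;Z_2)$ is relatively compact in $L^k(0,T;Z_1)$.
\item[(T3)] \emph{The Neumann problem} \cite[Section 2.4]{Gris}. Set $\cN g:=\nabla\pi$, where $\Delta\pi=g-|\Omega|^{-1}\int_\Omega g$ in $\Omega$ and $\nabla\pi\cdot\bn=0$ on $\partial\Omega$. If $\Omega$ is of class $\mathcal C^{1,1}$, then $\cN:L^k(\Omega)\to W^{1,k}_{\bn}$ is bounded for $1<k<\infty$.
\item[(T4)] \emph{The Marcinkiewicz theorem} \cite[Theorems 6.2.4 and 4.3.7]{Graf}. Let $\mu$ be smooth on $\R^N\setminus\{0\}$, with $\mu(0)=0$ and $|\eta^\alpha\partial^\alpha\mu(\eta)|\le B$ for all $\alpha\in\{0,1\}^N$ and $\eta\neq0$. Then, for $1<k<\infty$, the Fourier multiplier with symbol $\mu$ has norm at most $C(k,N)B$ on $L^k$ of the $N$-torus.
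\end{itemize}

On a space of finite measure, a bounded sequence $\{\bF^n\}$ in $L^p$ is called \emph{$p$-equi-integrable} if $\{|\bF^n|^p\}$ is uniformly integrable. Given $\varepsilon>0$, cutting at a large height splits $\bF^n$ into a part with $L^p$ norm at most $\varepsilon$ and a part bounded by a constant $C_\varepsilon$. Therefore
\begin{equation}\label{equi}
\Big|\int\bF^n\cdot\bG\Big|\le\varepsilon\|\bG\|_{p'}+C_\varepsilon\|\bG\|_1\qquad\text{for all $n$ and all $\bG\in L^{p'}$.}
\end{equation}
The same splitting shows that a linear operator bounded on $L^p$ and on $L^{2p}$ preserves $p$-equi-integrability. Such sequences are produced by the following well-known form of the biting lemma, cf.~\cite{BC,FMP}.

\begin{Lemma}[Removal of concentrations]\label{L:bite}
Let $e^n\ge0$ be bounded in $L^1(Q)$. Along a subsequence, there are characteristic functions $\chi^n$ such that $\chi^n\to1$ in measure and $\{\chi^ne^n\}$ is uniformly integrable.
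\end{Lemma}
\begin{proof}
Along a diagonal subsequence, $l_j:=\lim_n\int_Q\min(e^n,j)$ exists for every $j\in\mathbb N$. These numbers increase to some $l<\infty$. After a further extraction and relabelling, $\int_Q\min(e^n,n)\le l+1/n$. Let $\chi^n$ be the characteristic function of $\{e^n\le n\}$. For $n\ge j$ we have $(\chi^ne^n-j)_+\le\min(e^n,n)-\min(e^n,j)$. Thus $\limsup_n\int_Q(\chi^ne^n-j)_+\le l-l_j$, which tends to zero as $j\to\infty$.
\end{proof}

Place $\overline Q$ inside a cube in $\R^{1+d}$ and identify opposite faces to obtain a torus $\TT$. Denote by $(\omega,\xi)$ the frequencies dual to $(t,x)$. For real $\lambda\ne0$, \emph{of either sign}, let $\cM_\lambda=-\lambda\Delta(\partial_t-\lambda\Delta)^{-1}$ be the multiplier with symbol
\[
\mu_\lambda(\omega,\xi):=\frac{\lambda|\xi|^2}{i\omega+\lambda|\xi|^2},\qquad\mu_\lambda(0,0):=0 .
\]
It maps real functions to real functions, and
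\begin{equation}\label{M}
\sup_{\lambda\ne0}\|\cM_\lambda\|_{L^k\to L^k}<\infty\quad(1<k<\infty),\qquad\cM_\lambda^*=\cM_{-\lambda},\qquad0\le(\cM_\lambda\bF,\bF)_\TT\le\|\bF\|_2^2 .
\end{equation}
Indeed, with $\eta=(\omega,\xi)$, the functions $\eta^\alpha\partial^\alpha\mu_1$ are continuous away from the origin and invariant under $(\omega,\xi)\mapsto(c^2\omega,c\xi)$, $c>0$. They are therefore bounded. The same bounds hold for $\mu_\lambda(\omega,\xi)=\mu_1(\omega/\lambda,\xi)$, so (T4) gives the first property. The other two follow from $\overline{\mu_\lambda}=\mu_{-\lambda}$ and $0\le\operatorname{Re}\mu_\lambda\le1$.

Smooth periodic fields with $\partial_t\bU=\Delta\bW$ and zero spatial means are orthogonal in $L^2(\TT)$. Their equation can be written as $\lambda(1-\cM_\lambda)\bU+\cM_\lambda\bW=0$. The next lemma says that orthogonality survives errors that are small only in $L^1$. The free parameter $\lambda$ has the role that the rescaling of cylinders has in \cite{KL,DRW}.

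\begin{Lemma}[Asymptotic orthogonality]\label{L:dual}
Let $1<p<\infty$ and let $\{\cM_\lambda\}$ be any family of linear operators satisfying \eqref{M}. Suppose that $\{\bU^n\}$ is $p$-equi-integrable on $\TT$, that $\{\bW^n\}$ is $p'$-equi-integrable, and that for every $\lambda\ne0$
\begin{equation}\label{R}
\bR^n_\lambda:=\lambda(1-\cM_\lambda)\bU^n+\cM_\lambda\bW^n\to0\qquad\text{in }L^1(\TT).
\end{equation}
Then $(\bU^n,\bW^n)_\TT\to0$.
\end{Lemma}
\begin{proof}
The family $\widetilde\cM_\lambda:=1-\cM_{1/\lambda}$ also satisfies \eqref{M}, and $\lambda(1-\widetilde\cM_\lambda)\bW^n+\widetilde\cM_\lambda\bU^n=\lambda\bR^n_{1/\lambda}$. We may therefore exchange the two sequences and assume $p\le2$, so that $L^{p'}\subset L^2\subset L^p$. Multiplying the definition of $\bR^n_\lambda$ by $\lambda^{-1}\bW^n$ gives
\[
(\bU^n,\bW^n)_\TT+\lambda^{-1}(\cM_\lambda\bW^n,\bW^n)_\TT=\lambda^{-1}(\bR^n_\lambda,\bW^n)_\TT+(\bU^n,\cM_{-\lambda}\bW^n)_\TT .
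\]
Fix $\lambda$. The sequence $\bR^n_\lambda$ is bounded in $L^p$ and tends to zero in $L^1$. By \eqref{equi} for $\bW^n$, the first term on the right tends to zero. For the second term, \eqref{M} and the identity $\cM_{-\lambda}\bW^n=\bR^n_{-\lambda}+\lambda(1-\cM_{-\lambda})\bU^n$ yield
\[
\|\cM_{-\lambda}\bW^n\|_{p'}\le C,\qquad\limsup_{n\to\infty}\|\cM_{-\lambda}\bW^n\|_1\le C|\lambda|,
\]
with $C$ independent of $\lambda$. By \eqref{equi} for $\bU^n$ we conclude that
\[
\limsup_{n\to\infty}\big|(\bU^n,\bW^n)_\TT+\lambda^{-1}(\cM_\lambda\bW^n,\bW^n)_\TT\big|\le C\varepsilon+CC_\varepsilon|\lambda| .
\]
Now recall that $(\cM_\lambda\bW^n,\bW^n)_\TT\ge0$. Letting $\lambda\to0_+$ and then $\varepsilon\to0_+$ gives $\limsup_n(\bU^n,\bW^n)_\TT\le0$. Letting $\lambda\to0_-$ instead gives $\liminf_n(\bU^n,\bW^n)_\TT\ge0$.
\end{proof}

We next localize this statement and remove the pressure. The strategy of discarding concentrations and then projecting by a Fourier multiplier comes from Fonseca \& M\"uller \cite{FM}. Schiffer \& Xylander \cite{SX} study the same parabolic constraint for equi-integrable pairs on a space-time torus, and theirs is the closest setting to ours. For related div--curl arguments based on the biting lemma see \cite{CDM,BBS}, and for anisotropic multipliers in compensated compactness see \cite{MM}.

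\begin{Lemma}[A parabolic div--curl lemma]\label{L:dc}
Let $1<\sigma<\min(p,p')$ and suppose that
\[
\partial_t\bu^n=\diver(\bH^n+\bG^n)-\nabla q^n,\qquad\diver\bu^n=0\qquad\text{in }\cD'(Q).
\]
Assume that $\nabla\bu^n$ is bounded in $L^p(Q)$, that $\bH^n\wto0$ in $L^{p'}(Q)$, and that $\bu^n\to0$, $\bG^n\to0$ and $q^n\wto0$ in $L^\sigma(Q)$. Let $\chi^n$ be characteristic functions, tending to $1$ in measure, such that $\{\chi^n(|\nabla\bu^n|^p+|\bH^n|^{p'})\}$ is uniformly integrable. Then
\[
\int_Q\zeta^2\chi^n\,\bH^n\cdot\nabla\bu^n\dd x\dd t\to0\qquad\text{for every }\zeta\in\cD(Q).
\]
\end{Lemma}
\begin{proof}
Our conventions are $(\nabla\bu)_{ij}=\partial_ju_i$ and $(\diver\bF)_i=\sum_j\partial_jF_{ij}$. Put $\Pi:=\xi\otimes\xi/|\xi|^2$. Let $\cP$ be the multiplier on matrix fields given by $\widehat\bF\mapsto(\bI-\Pi)\widehat\bF\,\Pi$ for $\xi\ne0$ and by zero for $\xi=0$. It is self-adjoint, and comparing symbols shows that
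\begin{equation}\label{P}
\cP(q\bI)=0,\qquad\cP\nabla\diver\bF=\Delta\cP\bF,\qquad(1-\cP)\nabla\bw=\nabla^2\Delta^{-1}\diver\bw .
\end{equation}
By (T4) in the variable $x$, the operators $\cP$, $\nabla^2\Delta^{-1}$ and $\nabla\Delta^{-1}$ are bounded on $L^k(\TT)$ for $1<k<\infty$. (For the last one, cut the symbol off near $\xi=0$.)

Extend functions containing the factor $\zeta$, or a derivative of it, by zero to $\TT$. Then
\[
\partial_t(\zeta\bu^n)=\diver\big(\zeta(\bH^n+\bG^n-q^n\bI)\big)+\bg^n,\qquad\bg^n:=\bu^n\partial_t\zeta-(\bH^n+\bG^n-q^n\bI)\nabla\zeta,
\]
and $\bg^n\wto0$ in $L^\sigma$. Applying $\lambda(\partial_t-\lambda\Delta)^{-1}\cP\nabla$ and using \eqref{P}, we obtain
\begin{equation}\label{loc}
\lambda(1-\cM_\lambda)\cP\nabla(\zeta\bu^n)+\cM_\lambda\cP(\zeta\bH^n+\zeta\bG^n)=\cK_\lambda\bg^n,\qquad\cK_\lambda:=-\cM_\lambda\cP\nabla\Delta^{-1}.
\end{equation}
The operator $\cK_\lambda$ is bounded on every $L^k$, $1<k<\infty$, and its symbol is $O((|\omega|+|\xi|^2)^{-1/2})$. Its Fej\'er means have finite rank and converge to it in operator norm on $L^2$, hence by interpolation on $L^\sigma$. So $\cK_\lambda$ is compact on $L^\sigma$, and $\cK_\lambda\bg^n\to0$ there.

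The sequences $\bU^n:=\zeta\chi^n\nabla\bu^n$ and $\bW^n:=\cP(\zeta\chi^n\bH^n)$ are $p$- and $p'$-equi-integrable, respectively. By H\"older's inequality, $(1-\chi^n)\nabla\bu^n$ and $(1-\chi^n)\bH^n$ tend to zero in $L^\sigma$. So do $\bu^n\otimes\nabla\zeta$ and $(1-\cP)\nabla(\zeta\bu^n)=\nabla^2\Delta^{-1}(\bu^n\cdot\nabla\zeta)$. Consequently
\[
\bU^n-\cP\nabla(\zeta\bu^n)\to0,\qquad\bW^n-\cP(\zeta\bH^n+\zeta\bG^n)\to0,\qquad(1-\cP)\bU^n\to0\qquad\text{in }L^\sigma,
\]
and \eqref{loc} implies \eqref{R}. The integral in the statement equals
\[
(\bU^n,\bW^n)_\TT+((1-\cP)\bU^n,\zeta\chi^n\bH^n)_\TT .
\]
The first term tends to zero by Lemma~\ref{L:dual}. The second does so by \eqref{equi} for $\zeta\chi^n\bH^n$, because $(1-\cP)\bU^n$ is bounded in $L^p$.
\end{proof}

\begin{Lemma}[Convergence of the shear rate]\label{L:ae}
Assume (A6) and let $1<\sigma<\min(p,p')$. Suppose that, for a fixed distribution $\bff$,
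\[
\partial_t\bv^n=\diver(\bS(y^n,\bD\bv^n)+\bG^n)-\nabla q^n+\bff,\qquad\diver\bv^n=0\qquad\text{in }\cD'(Q).
\]
Assume that $0\le y^n\to y$ a.e., that $\nabla\bv^n\wto\nabla\bv$ in $L^p(Q)$, and that $\bv^n\to\bv$, $\bG^n\to\bG$ and $q^n\wto q$ in $L^\sigma(Q)$. Then $\bD\bv^n\to\bD\bv$ a.e.\ in $Q$ along a subsequence.
\end{Lemma}
\begin{proof}
We may assume that $\bS(y^n,\bD\bv^n)\wto\overline\bS$ in $L^{p'}(Q)$. Subtract the limit of the equation from the equation itself. Lemma~\ref{L:dc} then applies to $\bu^n:=\bv^n-\bv$ and $\bH^n:=\bS(y^n,\bD\bv^n)-\overline\bS$, with $\chi^n$ supplied by Lemma~\ref{L:bite}. Since the stresses are symmetric,
\[
0\le e^n:=(\bS(y^n,\bD\bv^n)-\bS(y^n,\bD\bv))\cdot\bD\bu^n=\bH^n\cdot\nabla\bu^n+(\overline\bS-\bS(y^n,\bD\bv))\cdot\nabla\bu^n .
\]
By dominated convergence, $\chi^n(\overline\bS-\bS(y^n,\bD\bv))$ converges strongly in $L^{p'}$, while $\nabla\bu^n\wto0$ in $L^p$. Hence $\int_Q\zeta^2\chi^ne^n\to0$ for all $\zeta\in\cD(Q)$. It follows that $e^n\to0$ in measure, and a.e.\ along a subsequence.

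The last step is standard, cf.~\cite{DM}. Fix a point at which $e^n\to0$ and $y^n\to y$, and suppose that $|\bD\bv^n-\bD\bv|\ge\varepsilon>0$ for infinitely many $n$. Let $\bE^n$ lie on the segment from $\bD\bv$ to $\bD\bv^n$, at distance $\varepsilon$ from $\bD\bv$. Monotonicity gives $(\bS(y^n,\bE^n)-\bS(y^n,\bD\bv))\cdot(\bE^n-\bD\bv)\le e^n$. Any limit point of $\{\bE^n\}$ then contradicts the strict monotonicity of $\bS(y,\cdot)$.
\end{proof}

\section{Uniform a priori estimates}\label{S:est}

The approximation in Section~\ref{S:proof} freezes the coefficients on short time intervals. In this section we solve and estimate the resulting linear problems for $\phi$ and $\psi$. Throughout, $I$ is a compact time interval, $\bar\bv\in W^{1,2}_{\bn,\diver}\cap L^\infty(\Omega)^d$, and $M:=\max(K^2,\|\phi_0\|_\infty)$. The convective terms drop out of the estimates because $(\bar\bv,\nabla g)=0$ for all $g\in W^{1,1}(\Omega)$.

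\begin{Lemma}[Minimum and maximum principles for $\phi$]\label{L:phi}
Let $\bar a,\bar b\in L^2(\Omega)$ with $0\le\bar b\le K^2\bar a$. For every initial datum with values in $[0,M]$ there is a $\phi\in L^2(I;W^{1,2}(\Omega))\cap\mathcal C(I;L^2(\Omega))$ such that
\begin{equation}\label{lin:phi}
\langle\partial_t\phi,z\rangle=(\bar\bv\phi-A_0\nabla\phi,\nabla z)+(\bar b-\bar a\phi,z)\qquad\text{for all }z\in W^{1,2}(\Omega).
\end{equation}
It satisfies $0\le\phi\le M$ and $\ddt\|\phi\|_2^2+2A_0\|\nabla\phi\|_2^2\le2M\|\bar b\|_1$.
\end{Lemma}
\begin{proof}
Since $W^{1,2}(\Omega)\subset L^4(\Omega)$, existence follows from (T1). The function $\bar b-\bar a\phi$ is nonnegative where $\phi<0$ and nonpositive where $\phi>M$. Testing with $z:=\min(\phi,0)+(\phi-M)_+$ thus gives $\ddt\|z\|_2^2\le0$, so $z=0$. Testing with $\phi$ gives the last inequality.
\end{proof}

\begin{Lemma}[Hardy's inequality]\label{L:hardy}
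For $\alpha\ge0$ and $k\in\{1,2\}$ one has $\|\cF g\|_{L^k_\alpha}\le2k\|g\|_{L^k_\alpha}$.
\end{Lemma}
\begin{proof}
By (A4), $\cF g(r)=2\int_1^\infty g(cr)\,c^{-1}\dd c$. As $\rho^\alpha$ is nondecreasing, the function $g(c\,\cdot)$ has norm at most $c^{-1/k}\|g\|_{L^k_\alpha}$ for $c\ge1$. Now apply Minkowski's inequality.
\end{proof}

For $n\in\mathbb N$ let $h:=T/n$, $J_n:=(r_0,r_0+n)$, $A_n:=\min(A,n)$ and $V_n:=L^2(J_n;W^{1,2}(\Omega))$. Functions on $\Omega\times J_n$ are extended by zero to all $r\in\R$. We replace $\partial_r$ in \eqref{W:psi} by $\delta_hg(r):=(g(r+h)-g(r))/h$, which amounts to the usual upwind scheme for $\psi$.

\begin{Lemma}[Positivity and weighted bounds for $\psi$]\label{L:psi}
Let $\bar\phi:\Omega\to[0,M]$ and $\bar\beta:\cO\to[0,K]$ be measurable. For every nonnegative initial datum in $L^2(\Omega\times J_n)$ there is a $\psi\in L^2(I;V_n)\cap\mathcal C(I;L^2(\Omega\times J_n))$ such that
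\begin{equation}\label{lin:psi}
\langle\partial_t\psi,\varphi\rangle=(\bar\bv\psi-A_n\nabla\psi,\nabla\varphi)_\cO+(\bar\phi\psi,\delta_h(\tau\varphi))_\cO+(\cF(\bar\beta\psi)-\bar\beta\psi,\varphi)_\cO\qquad\text{for all }\varphi\in V_n .
\end{equation}
It is nonnegative, and for every $\alpha\ge0$ there is a constant $C=C(\alpha,K,M,T)$ such that
\begin{equation}\label{est:lin}
\ddt\|\psi\|_{L^2_\alpha}^2+2\|\sqrt{A_n}\nabla\psi\|_{L^2_\alpha}^2\le C\|\psi\|_{L^2_\alpha}^2,\qquad\ddt\|\psi\|_{L^1_\alpha}\le C\|\psi\|_{L^1_\alpha}.
\end{equation}
\end{Lemma}
\begin{proof}
On $J_n$ the coefficient $A_n$ lies between two positive constants, and the last two terms in \eqref{lin:psi} are bounded bilinear forms on $L^2$. Hence (T1) gives a solution. By (A2) and $h\le T$, we have $|\delta_h(\tau\rho^\alpha)|\le C\rho^\alpha$.

Let $u$ stand for either $\psi$ or $\min(\psi,0)$. In both cases
\[
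2u(r)\big(\psi(r-h)-\psi(r)\big)\le u(r-h)^2-u(r)^2,\qquad u\,\big(\cF(\bar\beta\psi)-\bar\beta\psi\big)\le K|u|\,\cF|u| .
\]
Take $\varphi=2\rho^\alpha u$. Shifting the variable $r$, applying the first inequality and shifting back, we get
\[
(\bar\phi\psi,\delta_h(\tau\varphi))_\cO=\frac2h\int_\cO\bar\phi\,\tau\rho^\alpha u(r)\big(\psi(r-h)-\psi(r)\big)\le\int_\cO\bar\phi\,\delta_h(\tau\rho^\alpha)u^2\le C\|u\|_{L^2_\alpha}^2 .
\]
The second inequality and Lemma~\ref{L:hardy} bound the last term in \eqref{lin:psi} by $8K\|u\|^2_{L^2_\alpha}$. This proves the first estimate in \eqref{est:lin} with $u$ in place of $\psi$. For $u=\min(\psi,0)$, Gronwall's lemma then gives $\psi\ge0$.

For the second estimate take $\varphi=\rho^\alpha\mathbf 1_{J_n}$. On $J_n$ we have $\delta_h(\tau\varphi)\le\delta_h(\tau\rho^\alpha)\le C\rho^\alpha$, and Lemma~\ref{L:hardy} with $k=1$ bounds the fragmentation term.
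\end{proof}

\section{Proof of the main theorem}\label{S:proof}

Since $p(d+2)/d>2$, we can fix $s>\max(d,p,p')$ so large that the exponent $m$ defined by
\[
\frac1m+\frac1s=\frac12\qquad\text{satisfies}\qquad2<m<\frac{p(d+2)}d .
\]
Then $s'<\min(p,p',m/2)$ and $W^{1,s}(\Omega)\subset\mathcal C(\overline\Omega)$. From now on, $c$ and $C$ are positive constants independent of $n$.

\subsection{Existence of a solution to the approximating problem}
We decouple the equations by a delay in time, in the spirit of the retarded mollification of \cite{CKN}. Let $I_j:=[jh,(j+1)h]$ for $0\le j<n$. For a function $g$ of time, define $L_ng$ to be zero on $I_0$ and, for $j\ge1$, to be equal on $I_j$ to the mean of $g$ over $I_{j-1}$.

For a Banach space $Z$, the map $L_n$ is a contraction on $L^k(0,T;Z)$, $1\le k\le\infty$. If $k<\infty$, then $L_ng\to g$ for continuous $g$, and by density for all $g$. When $Z$ is a Hilbert space and $k=2$, the same holds for the adjoint, which takes means over $I_{j+1}$. Hence
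\begin{equation}\label{lag}
g^n\to g\ \Longrightarrow\ L_ng^n\to g\quad(k<\infty),\qquad\quad g^n\wto g\ \Longrightarrow\ L_ng^n\wto g\quad(k=2,\ Z\text{ Hilbert}).
\end{equation}

We look for $(\bv^n,\psi^n,\phi^n)$ with initial values $(\bv_0,\psi_0\mathbf 1_{J_n},\phi_0)$. The frozen coefficients are
\begin{gather*}
\bar\bv^n:=L_n\bv^n,\qquad\bar\psi^n:=L_n\psi^n,\qquad\bar\phi^n:=L_n\phi^n,\qquad y^n:=L_n\tilde\psi^n,\\
\bar\beta^n:=\beta(r,\bar\bv^n,\bD\bar\bv^n),\qquad\bar a^n:=a[\bar\psi^n],\qquad\bar b^n:=b[\bar\beta^n\bar\psi^n].
\end{gather*}
The functions $\phi^n$ and $\psi^n$ are to solve \eqref{lin:phi} and \eqref{lin:psi} with these coefficients. The velocity is to solve
\begin{equation}\label{app:v}
\langle\partial_t\bv^n,\bw\rangle+\langle\ell^n,\bw\rangle=0\qquad\text{for all }\bw\in W^{1,s}_{\bn,\diver},
\end{equation}
where, for $\bw\in W^{1,s}_{\bn}$,
\begin{gather*}
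\langle\ell^n,\bw\rangle:=(\bS(y^n,\bD\bv^n)+\bG^n,\nabla\bw)+\alpha^*(\bv^n,\bw)_{\partial\Omega}-\langle\bff,\bw\rangle,\\
\bG^n:=h|\nabla\bv^n|^{s-2}\nabla\bv^n-\bv^n\otimes\bar\bv^n .
\end{gather*}

The solution is built on $I_0,I_1,\dots$ in turn. On $I_j$ the frozen coefficients are already known and do not depend on time. By induction, $\bar\bv^n\in W^{1,s}_{\bn,\diver}$, $0\le\bar\phi^n\le M$ and $0\le\bar\psi^n\in L^2(\Omega\times J_n)$. In view of \eqref{ab}, Lemmas~\ref{L:phi} and~\ref{L:psi} provide $\phi^n\in[0,M]$ and $\psi^n\ge0$ on $I_j$.

For \eqref{app:v} we use (T1) with $V=W^{1,s}_{\bn,\diver}$, $H=L^2_{\bn,\diver}$, $k=s$ and $[\bw]=\|\nabla\bw\|_s$. The convective term is linear in $\bv^n$, bounded, and zero for $\bw=\bv^n$. The remaining terms of the operator are continuous, monotone and zero at the origin, and they have the required growth because $s>p$. The term with the factor $h$ gives coercivity. This completes the induction. The pieces are continuous in time with values in $L^2$, so they join to a solution on $[0,T]$.

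\subsection{A priori estimates and the pressure}
Taking $\bw=\bv^n$ in \eqref{app:v} and using Korn's inequality, we find
\[
\frac12\ddt\|\bv^n\|_2^2+K^{-1}\|\bD\bv^n\|_p^p+h\|\nabla\bv^n\|_s^s\le K|\Omega|+C\|\bff\|_{-1,p'}\big(\|\bD\bv^n\|_p+\|\bv^n\|_2\big).
\]
The inequalities of Young and Gronwall first bound $\|\bv^n(t)\|_2$ and then give, for all $t$,
\begin{equation}\label{est:v}
\|\bv^n(t)\|_2^2+c\int_0^t\big(\|\bv^n\|_{1,p}^p+h\|\nabla\bv^n\|_s^s\big)\le\|\bv_0\|_2^2+C\int_0^t\big(1+\|\bff\|_{-1,p'}^{p'}\big).
\end{equation}
By the Gagliardo--Nirenberg inequality, $\bv^n$ is bounded in $L^{p(d+2)/d}(Q)$. Next, \eqref{est:lin} with $\alpha=0,3,\theta^*$ yields
\begin{equation}\label{est:psi}
\|\psi^n(t)\|_2\le e^{Ct}\|\psi_0\|_2,\qquad\|\psi^n(t)\|_{L^2_3}+\|\psi^n(t)\|_{L^1_{\theta^*}}+\int_0^T\|\sqrt{A_n}\nabla\psi^n\|_2^2\le C .
\end{equation}
By the Cauchy--Schwarz inequality, $a$ and $b$ are bounded maps from $L^2_3$ to $L^2(\Omega)$. Thus $\bar a^n$ and $\bar b^n$ are bounded in $L^\infty(0,T;L^2(\Omega))$, and Lemma~\ref{L:phi} gives
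\begin{equation}\label{est:phi}
\|\phi^n(t)\|_2^2+2A_0\int_0^t\|\nabla\phi^n\|_2^2\le\|\phi_0\|_2^2+Ct,\qquad\|\partial_t\phi^n\|_{L^2(0,T;W^{1,2}(\Omega)^*)}\le C .
\end{equation}
For $\varphi\in X_s$ we have $\|\delta_h(\tau\varphi)\|_2\le\|\partial_r(\tau\varphi)\|_2$ and
\[
|(\bar\bv^n\psi^n,\nabla\varphi)_\cO|\le\|\rho^{-3/2}\bar\bv^n\|_{L^m(\cO)}\|\psi^n\|_{L^2_3}\|\nabla\varphi\|_s .
\]
Hence the modulus of the right-hand side of \eqref{lin:psi} is at most
\begin{equation}\label{est:dtpsi}
C\big(1+\|\bar\bv^n\|_m+\|\sqrt{A_n}\nabla\psi^n\|_2\big)\|\varphi\|_{X_s},
\end{equation}
and the factor in parentheses is bounded in $L^2(0,T)$.

The pressure is obtained as usual for slip conditions, cf.~\cite{BMR}. By \eqref{est:v},
\begin{equation}\label{reg}
\big\|h|\nabla\bv^n|^{s-1}\big\|_{L^{s'}(Q)}\le Ch^{1/s}.
\end{equation}
Together with (A6), the trace theorem in $W^{1,p}(\Omega)$ and $s'<\min(p,p',m/2)$, this shows that $\ell^n$ is bounded in $L^{s'}(0,T;W^{-1,s'}_{\bn})$. By (T3), the formula $(q^n,g):=\langle\ell^n,\cN g\rangle$, $g\in L^s(\Omega)$, defines a bounded sequence in $L^{s'}(Q)$. For $\bw\in W^{1,s}_{\bn}$, the field $\bw-\cN\diver\bw$ is admissible in \eqref{app:v}, and the gradient $\cN\diver\bw$ is orthogonal to $\bv^n$. Therefore
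\begin{equation}\label{app:q}
\ddt(\bv^n,\bw)+\langle\ell^n,\bw\rangle=(q^n,\diver\bw)\qquad\text{for all }\bw\in W^{1,s}_{\bn}.
\end{equation}
In particular, $\partial_t\bv^n$ is bounded in $L^{s'}(0,T;W^{-1,s'}_{\bn})$.

\subsection{Compactness}
We pass to subsequences without relabelling. The embedding $W^{1,p}(\Omega)\subset L^2(\Omega)$ is compact because $p>2d/(d+2)$. The bounds above, (T2), interpolation and \eqref{lag} give
\begin{align*}
&\bv^n\wto\bv\ \text{ in }L^p(0,T;W^{1,p}_{\bn,\diver}),&&\bv^n,\bar\bv^n\to\bv\ \text{ in $L^m(Q)$ and a.e.},\\
&\phi^n\wto\phi\ \text{ in }L^2(0,T;W^{1,2}(\Omega)),&&\phi^n,\bar\phi^n\to\phi\ \text{ in $L^2(Q)$ and a.e.},\\
&\psi^n,\bar\psi^n\wto\psi\ \text{ in }L^2(0,T;L^2_3),&&\sqrt{A_n}\nabla\psi^n\wto\sqrt A\,\nabla\psi\ \text{ in }L^2(Q\times\R_0),\\
&q^n\wto q\ \text{ in }L^{s'}(Q),&&\bG^n\to-\bv\otimes\bv\ \text{ in }L^{s'}(Q).
\end{align*}
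The limit of $\sqrt{A_n}\nabla\psi^n$ is identified on compact subsets of $\R_0$, where $A_n=A$ for large $n$. The limit of $\bG^n$ uses \eqref{reg}. Clearly $\psi\ge0$ and $0\le\phi\le M$. Weak lower semicontinuity gives $\bv\in L^\infty(0,T;L^2_{\bn,\diver})$ and $\psi\in L^\infty(0,T;L^1_{\theta^*}\cap L^2_3)$.

We now treat the averaged chain length as in \cite{BGSS}. For $\eta\in\cD(\R_0)$ put $\psi^n_\eta:=\int_{\R_0}\eta\psi^n\dd r$. By \eqref{est:psi}, this sequence is bounded in $L^2(0,T;W^{1,2}(\Omega))$. For large $n$ we may take $\varphi=\eta(r)z(x)$ in \eqref{lin:psi}, and then \eqref{est:dtpsi} bounds $\partial_t\psi^n_\eta$ in $L^2(0,T;W^{1,s}(\Omega)^*)$. By (T2), $\psi^n_\eta\to\psi_\eta$ in $L^2(Q)$. If $\eta$ is supported in $(r_0,R)$, then (A5) and \eqref{est:psi} give
\[
\|\tilde\psi^n-\psi^n_\eta\|_{L^1(Q)}+\|\tilde\psi-\psi_\eta\|_{L^1(Q)}\le C\|\gamma-\eta\|_{L^2(r_0,R)}+C(1+R)^{\theta-\theta^*}.
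\]
The right-hand side is made arbitrarily small by choosing first $R$ and then $\eta$. Thus $\tilde\psi^n\to\tilde\psi$ in $L^1(Q)$. By \eqref{lag}, $y^n\to\tilde\psi$ in $L^1(Q)$, and we may assume convergence a.e.

Lemma~\ref{L:ae} now applies to \eqref{app:q} with $\sigma=s'$. It gives $\bD\bv^n\to\bD\bv$ a.e., and hence in $L^1(Q)$ by Vitali's theorem. By \eqref{lag} we may also assume that $\bD\bar\bv^n\to\bD\bv$ a.e. Consequently
\begin{equation}\label{nonlin}
\bS(y^n,\bD\bv^n)\wto\bS(\tilde\psi,\bD\bv)\ \text{ in }L^{p'}(Q),\qquad\bar\beta^n\to\beta=\beta(r,\bv,\bD\bv)\ \text{ a.e.\ in }Q\times\R_0 .
\end{equation}

\subsection{The limit $n\to\infty$}
Multiplication by a uniformly bounded, a.e.\ convergent sequence preserves weak convergence in $L^2$. Hence $\bar\beta^n\psi^n$ and $\bar\beta^n\bar\psi^n$ converge weakly to $\beta\psi$ in $L^2(0,T;L^2_3)$. As $\cF$, $a$ and $b$ are bounded and linear,
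\[
\cF(\bar\beta^n\psi^n)\wto\cF(\beta\psi)\ \text{ in }L^2(0,T;L^2_3),\qquad\bar b^n-\bar a^n\phi^n\wto b[\beta\psi]-a[\psi]\phi\ \text{ in }L^2(Q).
\]
We can therefore pass to the limit in \eqref{lin:phi}, in the sense of distributions in time. The same is true of \eqref{app:q}, by \eqref{nonlin} and the weak continuity of the trace. This gives \eqref{W:phi} and \eqref{W:v}, together with the asserted regularity of $\partial_t\phi$ and $\partial_t\bv$.

Let $\varphi\in X_s$ vanish for large $r$. It is admissible in \eqref{lin:psi} for large $n$, and
\[
\bar\bv^n\cdot\nabla\varphi\to\bv\cdot\nabla\varphi,\qquad\sqrt{A_n}\nabla\varphi\to\sqrt A\,\nabla\varphi,\qquad\bar\phi^n\delta_h(\tau\varphi)\to\phi\,\partial_r(\tau\varphi)\qquad\text{in }L^2(Q\times\R_0).
\]
So \eqref{W:psi} holds for such $\varphi$. Cutting off in $r$ shows that these functions are dense in $X_s$. As in \eqref{est:dtpsi}, the right-hand side of \eqref{W:psi} defines an element of $L^2(0,T;X_s^*)$, and this element is therefore $\partial_t\psi$. The three test spaces are separable, so \eqref{W:v}--\eqref{W:phi} hold outside one null set of times.

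It remains to prove \eqref{W:ic}. Let $u^n$ be any of $\bv^n,\psi^n,\phi^n$, with limit $u$ and initial datum $u_0$. For a smooth compactly supported $g$ and large $n$, the functions $t\mapsto\int u^n(t)\cdot g$ are bounded in $W^{1,s'}(0,T)$, so they converge uniformly. Moreover, $u^n$ is bounded in $\mathcal C([0,T];L^2)$ and $u^n(0)\to u_0$ in $L^2$. Hence $u$ has a representative that is weakly continuous in $L^2$, with $u(0)=u_0$ and $u^n(t)\wto u(t)$ for every $t$. By \eqref{est:v}, \eqref{est:psi} and \eqref{est:phi},
\[
\limsup_{t\to0_+}\|u(t)\|_2\le\|u_0\|_2 .
\]
Together with $u(t)\wto u_0$, this gives $u(t)\to u_0$ in $L^2$. Theorem~\ref{T:main} is proved.\hfill$\Box$

\begin{Remarkno}
The conservation of mass shown in \cite{BGSS} holds for these solutions by the same cut-off argument. Take $z=1$ in \eqref{W:phi} and $\varphi=r\eta(r/R)$ in \eqref{W:psi}, where $\eta\in\cD(\R)$ equals $1$ near the origin. By Fubini's theorem,
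\[
\ddt\int_\cO\psi\varphi=\int_\cO\phi\psi\,(\tau\varphi)'+\int_\cO\beta\psi\Big(\frac2r\int_{r_0}^r\varphi\dd\tilde r-\varphi\Big).
\]
The integrands are bounded by $C\rho\psi$, which is integrable because $\theta^*\ge1$. As $R\to\infty$, the right-hand side tends to $\int_\Omega(a[\psi]\phi-b[\beta\psi])$ in $L^1(0,T)$. Hence $\int_\Omega\phi+\int_\cO r\psi$ is constant for almost all $t$.
\end{Remarkno}

\end{document}
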